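\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\Hb{\mathbb{H}}
\def\Ac{\mathcal{A}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Lc{\mathcal{L}}
\def\Pc{\mathcal{P}}
\def\Qc{\mathcal{Q}}
\def\Tc{\mathcal{T}}
\def\Wc{\mathcal{W}}
\def\Om{\Omega}
\def\Omh{\widehat{\Omega}}
\def\om{\omega}
\def\eps{\varepsilon}
\def\x{\times}
\def\taub{\pmb{\tau}}
\def\nub{\bar{\nu}}
\def\1{\mathbf{1}}

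\title{A short proof of the limit theory for mean field optimal stopping with non-Markov dynamics and common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of He's limit theorem for mean field optimal stopping with path-dependent coefficients and common noise, and of the equivalence between the strong and weak formulations on which it rests. Strong rules, weak rules and finite populations are treated as solutions of one stopped McKean--Vlasov equation. The law of the solution is a continuous function of the law of its input, as we show by applying the error bound of Banach's fixed point theorem to a step process. The remaining questions do not involve the dynamics, and they are settled by one coupling and two variance bounds. We need no martingale problem, no tightness estimate for the states and no separate propagation of chaos theorem.
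\end{abstract}

\noindent\textbf{MSC2010 subject classification:} 60G40, 60H10, 60K35, 93E20

\section{Introduction}

In mean field optimal stopping with common noise, a planner chooses the time $\tau\le T$ at which a representative state is frozen. The state solves
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^{t\wedge\tau}b(s,X_{s\wedge\cdot},\mu_s)\,ds
+\int_0^{t\wedge\tau}\sigma(s,X_{s\wedge\cdot},\mu_s)\,dW_s
+\int_0^{t\wedge\tau}\sigma_0(s,X_{s\wedge\cdot},\mu_s)\,dB_s .
\end{equation}
Here $W$ is the private noise, $B$ is the common noise, and $\mu_t$ is the law of $(X_{t\wedge\cdot},W,\tau\wedge t)$ given the common information. The planner maximizes
\begin{equation}\label{eq:reward}
\E\bigg[\int_0^\tau f(s,X_{s\wedge\cdot},\mu_s)\,ds+g(\tau,X,\mu_T)\bigg].
\end{equation}
In the finite version of the problem, each of $N$ particles has its own private noise and stopping time, $\mu$ is their empirical measure, and the reward is averaged over the particles. He \cite{He} proved that the finite values converge to the mean field value, that nearly optimal populations accumulate only at mean field optimizers, and that each optimizer is such a limit.

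For controlled diffusions, results of this kind are due to Lacker \cite{Lacker} and, with common noise, to Djete, Possama\"i and Tan \cite{DPT}. For stopping without common noise, Talbi, Touzi and Zhang \cite{TTZ} obtained the limit by viscosity methods, with smoother coefficients. Cardaliaguet, Jackson and Souganidis \cite{CJS} treat a related problem with particle removal through a quasi-variational inequality.

The proof in \cite{He} adapts that of \cite{DPT}, and it returns to the dynamics at each stage. Weak rules are approximated by strong ones through auxiliary equations with truncated noises. Stopping times are then approximated by continuous functions of the noise, for which propagation of chaos is proved. Finally, limits of finite populations are extracted by Aldous' criterion and identified by a martingale problem. The recent work of Bayraktar, Ekren and He \cite{BEH}, on a constrained Markovian problem without common noise, follows a similar plan.

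Our purpose is to prove the results of \cite{He} while analysing the dynamics only once. Call \emph{input} the initial value, the noises and the stopping time, together with the conditional law of $(X_0,W,\tau)$. We prove that the law of the solution depends continuously on the law of the input, on a class that contains both the weak rules and the finite populations. To do so, we write \eqref{eq:sde} as a fixed point equation $H=\Gamma(H)$ for the \emph{integrand}. The distance from any $H$ to the fixed point is at most twice the norm of $H-\Gamma(H)$. When $H$ is a step process with continuous coefficients, its stochastic integral is a finite sum, so this norm is continuous in the law of the input. Such processes are dense, and the continuity follows. The limit theory is thereby reduced to elementary statements on Brownian motions and stopping times.

Several ideas are borrowed. Tanaka \cite{Tanaka} viewed a particle system as a McKean--Vlasov equation, and the mean field limit as continuity in the input. Coghi, Deuschel, Friz and Maurelli \cite{CDFM} developed this view for additive noise. Chaintron \cite{Chaintron} extended it to non-constant diffusion matrices through an Euler scheme, for systems without stopping and coefficients Lipschitz in time. Compactness of randomized stopping times goes back to Baxter and Chacon \cite{BC}. Sampling a weak rule one date at a time, with randomness taken from an initial piece of the Brownian path, comes from El Karoui and Tan \cite{EKT} and from \cite{DPT,He}; see \cite{CDL,BL} for related density theorems. Identifying limits of empirical measures by a second moment bound is classical, see for instance \cite{Lacker}. Our contribution is the continuity argument above and the reduction that it permits.

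Section 2 recalls the problems and Section 3 states the results. Section 4 contains the proofs, with three preparatory subsections followed by the proof of the theorems.

\section{Formulations of the mean field optimal stopping problem}

Fix $T>0$, $p\ge2$ and integers $n,d\ge1$, $\ell\ge0$. Let $\Cc^k:=C([0,T],\R^k)$, with the uniform norm $\|\cdot\|$, and let $E:=\Cc^n\x\Cc^d\x[0,T]$. Products carry the sum of the metrics. For a Polish space $S$, we denote by $\Pc_p(S)$ the Polish space of probability measures with a finite $p$-th moment, under the Wasserstein distance $\Wc_p$. Each of our spaces has an origin, which is $\delta_0$ for a space of measures, and $|y|$ is the distance from $y$ to the origin. We write $\Lc$ for laws and conditional laws, $F_\#m$ for an image measure, and $\langle\phi,m\rangle:=\int\phi\,dm$. A \emph{uniform variable} is uniformly distributed on $[0,1]$.

One symbol will denote stopping at time $t$. We set $y_{[t]}:=y_{t\wedge\cdot}$ for a path, $\theta_{[t]}:=\theta\wedge t$ for a time, and $x_{[t]}:=x$ for $x\in\R^n$. The operation acts on tuples componentwise and on measures by taking images. The map $(t,y)\mapsto y_{[t]}$ is continuous, and $1$-Lipschitz in $y$. Following \cite{He}, we also write $m_t$ for the image of $m\in\Pc_p(E)$ under $(x,w,\theta)\mapsto(x_{[t]},w,\theta\wedge t)$.

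Filtrations are completed by null sets whenever a probability is given. Besides the construction of the It\^o integral and the Burkholder--Davis--Gundy inequality, we use the following standard facts.

\begin{enumerate}[(F1)]
\item Convergence in $\Wc_p$ is equivalent to weak convergence together with uniform integrability of $|y|^p$. It is also equivalent to convergence of the integrals of all continuous $\phi$ with $|\phi(y)|\le C(1+|y|^p)$ \cite[Theorem 7.12]{Villani}. Hence a tight family under which $|y|^p$ is uniformly integrable is relatively compact. Moreover, $m\mapsto F_\#m$ is continuous if $F$ is continuous with linear growth.

\item $\Wc_p^p\big(\Lc(Y|\Gc),\Lc(Y'|\Gc)\big)\le\E[\mathrm{dist}(Y,Y')^p|\Gc]$, because $\Lc(Y,Y'|\Gc)$ is a coupling.

\item For a probability kernel $K$ between Polish spaces, there is a Borel map $F$ such that $F(y,U)$ has law $K(y,\cdot)$ for every $y$ when $U$ is uniform \cite[Lemma 3.22]{Kallenberg}.
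\end{enumerate}

We collect the coefficients in the $n\x(1+d+\ell)$ matrix $a:=(b,\sigma,\sigma_0)$.

\begin{assumption}\label{ass}
The maps $a,f,g$ are Borel on $[0,T]\x\Cc^n\x\Pc_p(E)$, and:
\begin{enumerate}[(i)]
\item for some $L>0$ and all arguments, $|a(t,0,\delta_0)|\le L$ and
\[
|a(t,x,m)-a(t,x',m')|\le L\big(\|x-x'\|+\Wc_p(m,m')\big);
\]
\item $f$ and $g$ are bounded, and $g$ and each $f(t,\cdot,\cdot)$ are lower semicontinuous.
\end{enumerate}
\end{assumption}

These are the hypotheses of \cite{He}, the bound at the origin being the linear growth used there. The coefficients are understood to be non-anticipative:
\begin{equation}\label{eq:na}
a(t,x,m)=a(t,x,m_{[t]}).
\end{equation}
This convention is implicit in \cite{He}. The empirical measure $\mu^N_t$ below contains the whole paths of the private noises, and \eqref{eq:na} is what makes the integrands of the particle system adapted. For the mean field problem alone it is no restriction, see Remark \ref{rem:na}.

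\subsection{Strong and weak stopped rules on the canonical space}

Let $\Om:=\Cc^n\x\Cc^d\x\Cc^\ell\x\Pc_p(E)\x[0,T]$, with coordinates $(X,W,B,\mu,\tau)$, and set
\[
\Fc_t:=\sigma\big((X,W,B,\mu,\tau)_{[t]}\big),\qquad
\Gc_t:=\sigma\big(B_{[t]},\mu_{[t]}\big),\qquad \F:=(\Fc_t)_{t\le T}.
\]

\begin{definition}[\cite{He}]\label{def:rule}
Let $\nu\in\Pc_p(\R^n)$. The set $\Pc_W(\nu)$ of weak stopped rules consists of the probabilities $\P$ on $\Om$ under which:
\begin{enumerate}[(i)]
\item $(W,B)$ is an $\F$-Brownian motion;
\item $(X_0,W)$ and $(B,\mu)$ are independent;
\item $X_0$ has law $\nu$ and \eqref{eq:sde} holds;
\item $\mu_t=\Lc(X_{[t]},W,\tau\wedge t\,|\,\Gc_t)$ for every $t$;
\item $\P(A|\Gc_T)=\P(A|\Gc_t)$ for every $t$ and $A\in\Fc_t\vee\sigma(W)$.
\end{enumerate}
The set $\Pc_S(\nu)$ of strong stopped rules consists of those $\P\in\Pc_W(\nu)$ under which $\tau$ is a stopping time of the completed filtration of $(X_0,W,B)$.
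\end{definition}

Let $J(\P)$ be the reward \eqref{eq:reward} under $\P$. Its suprema over $\Pc_W(\nu)$ and $\Pc_S(\nu)$ are $V_W(\nu)$ and $V_S(\nu)$, and $\Pc^*_W(\nu)$ is the set of its maximizers in $\Pc_W(\nu)$.

\subsection{The large population problem with common noise}

Let $B,W^1,W^2,\dots$ be Brownian motions and let $X_0^i$ have law $\nu_i\in\Pc_p(\R^n)$, all these objects being independent. Put $\nub_N:=\frac1N\sum_{i=1}^N\nu_i$. Let $(\Fc^N_t)$ be the augmented filtration of $B$ and $(X^i_0,W^i)_{i\le N}$, and let $\Tc^N$ be the set of its $[0,T]$-valued stopping times. Given $\taub^N=(\tau^1,\dots,\tau^N)\in(\Tc^N)^N$, the states solve the Lipschitz system
\[
X^i_t=X^i_0+\int_0^{t\wedge\tau^i}a(s,X^i_{[s]},\mu^N_s)\,dZ^i_s,\qquad
Z^i_s:=(s,W^i_s,B_s),\qquad
\mu^N:=\frac1N\sum_{i=1}^N\delta_{(X^i,W^i,\tau^i)}.
\]
The law of the population, its average reward and its value are
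\[
\P_N:=\frac1N\sum_{i=1}^N\Lc(X^i,W^i,B,\mu^N,\tau^i),\qquad
J_N(\taub^N):=J(\P_N),\qquad
V^N_S(\nu_1,\dots,\nu_N):=\sup_{\taub^N}J_N(\taub^N).
\]
We call a sequence $(\taub^N)_{N\ge1}$ \emph{asymptotically optimal} if $J_N(\taub^N)\ge V^N_S(\nu_1,\dots,\nu_N)-\eps_N$ for some positive numbers $\eps_N\to0$.

\section{Main results}

\begin{theorem}\label{thm:equiv}
Let Assumption \ref{ass} hold and let $\nu\in\Pc_p(\R^n)$. Then $\Pc_W(\nu)$ is a compact convex subset of $\Pc_p(\Om)$. It is the closure of $\Pc_S(\nu)$ if $\ell\ge1$, and the closed convex hull of $\Pc_S(\nu)$ if $\ell=0$. In both cases,
\[
V_S(\nu)=V_W(\nu).
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, with $g$ and each $f(t,\cdot,\cdot)$ continuous. Suppose that $\{\nub_N\}_{N\ge1}$ is relatively compact in $\Pc_p(\R^n)$, as is the case when $\sup_N\int|x|^{p+\eps}\,\nub_N(dx)<\infty$ for some $\eps>0$.
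\begin{enumerate}[(i)]
\item If $(\taub^N)$ is asymptotically optimal, then $\{\P_N\}$ is relatively compact under $\Wc_p$. If a subsequence $\P_{N_m}$ converges to $\P$, then $\nub_{N_m}$ converges to some $\nu\in\Pc_p(\R^n)$, and $\P\in\Pc^*_W(\nu)$.

\item If $\nub_N\to\nu$, then
\[
\lim_{N\to\infty}V^N_S(\nu_1,\dots,\nu_N)=V_S(\nu),
\]
and for each $\P^*\in\Pc^*_W(\nu)$ there is an asymptotically optimal sequence $(\taub^N)$ with $\Wc_p(\P_N,\P^*)\to0$.

\item Whether or not $\nub_N$ converges,
\[
\lim_{N\to\infty}\big|V^N_S(\nu_1,\dots,\nu_N)-V_S(\nub_N)\big|=0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
$\mathrm{(i)}$ Theorem \ref{thm:main} contains the main result of \cite{He}, Theorem 3.2 there, which assumes the moment of order $p+\eps$. By relative compactness, weak convergence and $\Wc_p$-convergence of $\nub_N$ are equivalent.

\noindent$\mathrm{(ii)}$ Theorem \ref{thm:equiv} is Theorem 3.1 of \cite{He}, with one correction. For $\ell=0$ the statement there omits the convex hull, although its proof uses mixtures. The hull is necessary. Indeed, when $\ell=0$, the time $\tau$ is independent of $\mu$ under any strong rule, so $\int\theta\,\mu(dx,dw,d\theta)=\E[\tau|\mu]$ is a.s.\ constant. This property passes to limits, and it fails for the average of the two rules $\tau=0$ and $\tau=T$. Theorem \ref{thm:main} needs no such correction.
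\end{remark}

\section{Proofs}

Assumption \ref{ass} is in force throughout.

\subsection{Continuity of the stopped McKean--Vlasov SDE in its input}

Let $D:=\R^n\x\Cc^d\x[0,T]$ and $\Omh:=D\x\Cc^\ell\x\Pc_p(D)$. We write $\om=(\zeta,B,\lambda)$ and $\zeta=(\xi,W,\tau)$ for the coordinates of $\Omh$, and we use the filtration generated by the maps $\om\mapsto\om_{[t]}$. Let $\Qc$ be the set of probabilities on $\Omh$ under which $\E|\xi|^p<\infty$ and
\begin{enumerate}[(a)]
\item $(W,B)$ is a Brownian motion in this filtration;
\item $\lambda=\Lc(\zeta|B,\lambda)$.
\end{enumerate}
By (b), $|\lambda|^p=\E[|\zeta|^p\,|B,\lambda]$, so $\Qc\subset\Pc_p(\Omh)$. We do not require $W$ to be independent of $\lambda$, which leaves room for finite populations.

\begin{definition}
A system is an $\Om$-valued random variable $Y=(X,W,B,\mu,\tau)$ on a filtered probability space such that $(Y_{[t]})_{t\le T}$ is adapted, $(W,B)$ is a Brownian motion in the filtration, $\E|X_0|^p<\infty$, equation \eqref{eq:sde} holds, and
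\[
\mu=\Lc(X,W,\tau\,|B,\mu).
\]
Its input is $(\zeta,B,\lambda)$, where $\zeta:=(X_0,W,\tau)$ and $\lambda$ is the image of $\mu$ under $(x,w,\theta)\mapsto(x_0,w,\theta)$.
\end{definition}

By the tower property, the law of the input of a system belongs to $\Qc$.

\begin{proposition}\label{prop:cont}
For each $Q\in\Qc$ there is a system whose input has law $Q$, and all such systems have the same law $\Psi(Q)$. The map $\Psi:\Qc\to\Pc_p(\Om)$ is affine and continuous for $\Wc_p$.
\end{proposition}

\begin{proof}
Put $Z_t:=(t,W_t,B_t)$. The Burkholder--Davis--Gundy and H\"older inequalities give a constant $C_0$, depending only on $p$, $T$ and the dimensions, such that
\begin{equation}\label{eq:bdg}
\E\sup_{r\le t}\Big|\int_0^rH_s\,dZ_s\Big|^p\le C_0\,\E\int_0^t|H_s|^p\,ds .
\end{equation}

\noindent\textbf{Step 1: a contraction.}
Fix $Q\in\Qc$ and set $\kappa:=(4L)^pC_0$. Let $\Hb_Q$ be the Banach space of progressive $n\x(1+d+\ell)$ matrix processes on $\Omh$ with
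\[
\|H\|_Q^p:=\E^Q\int_0^Te^{-\kappa t}|H_t|^p\,dt<\infty .
\]
For $H\in\Hb_Q$, define
\[
X^H:=\xi+\int_0^\cdot H_s\,dZ_s,\qquad
\mu^H:=\Lc^Q(X^H,W,\tau\,|B,\lambda),\qquad
\Gamma(H)_t:=\1_{\{t\le\tau\}}\,a\big(t,X^H_{[t]},\mu^H_{[t]}\big),
\]
and $Y^H:=(X^H,W,B,\mu^H,\tau)$. Let $F:\Omh\to E$ be a Borel version of $(X^H,W,\tau)$. By (b),
\begin{equation}\label{eq:freeze}
\mu^H=F(\cdot,B,\lambda)_\#\lambda .
\end{equation}
Since $F(\om)_{[t]}$ is a.s.\ a Borel function of $\om_{[t]}$, the same formula shows that $\mu^H_{[t]}$ is a.s.\ a Borel function of $(B_{[t]},\lambda_{[t]})$. It is also continuous in $t$. Thus $\Gamma(H)$ is progressive, and it belongs to $\Hb_Q$ because $a$ has linear growth. By the Lipschitz condition, (F2) and \eqref{eq:bdg},
\[
\E^Q|\Gamma(H)_t-\Gamma(H')_t|^p\le(2L)^p\,\E^Q\big\|X^H_{[t]}-X^{H'}_{[t]}\big\|^p
\le(2L)^pC_0\int_0^t\E^Q|H_s-H'_s|^p\,ds .
\]
Integration against $e^{-\kappa t}dt$ gives $\|\Gamma(H)-\Gamma(H')\|_Q\le\frac12\|H-H'\|_Q$.

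Let $H^Q$ be the fixed point of $\Gamma$. Then $Y^{H^Q}$ is a system with input $(\zeta,B,\lambda)$, and we call its law $\Psi(Q)$. For every $H\in\Hb_Q$, the contraction property yields $\|H-H^Q\|_Q\le2\|H-\Gamma(H)\|_Q$. Using \eqref{eq:bdg} and (F2) again, we get
\begin{equation}\label{eq:residual}
\Wc_p\big(\Psi(Q),\Lc^Q(Y^H)\big)\le C_1\|H-\Gamma(H)\|_Q,
\end{equation}
where $C_1$ depends on neither $Q$ nor $H$.

\medskip
\noindent\textbf{Step 2: continuity.}
Call $H$ \emph{simple} if
\[
H_t(\om)=\sum_{j=0}^{r-1}h_j(\om_{[s_j]})\1_{(s_j,s_{j+1}]}(t),\qquad 0=s_0<\dots<s_r=T,
\]
with each $h_j$ bounded and continuous. Simple processes are dense in every $\Hb_Q$, since bounded adapted step processes are dense, and bounded continuous functions are dense in $L^p$ of the law of $\om_{[s_j]}$.

For simple $H$, the objects of Step 1 have versions that do not depend on $Q$. First,
\[
X^H_t=\xi+\sum_jh_j(\om_{[s_j]})\big(Z_{t\wedge s_{j+1}}-Z_{t\wedge s_j}\big),
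\]
so $F$ is continuous with linear growth. Next, \eqref{eq:freeze} reads $\mu^H=F_\#(\lambda\otimes\delta_{(B,\lambda)})$, and $\om\mapsto\lambda\otimes\delta_{(B,\lambda)}$ is Lipschitz from $\Omh$ to $\Pc_p(\Omh)$. By (F1), the map $Y^H:\Omh\to\Om$ is therefore continuous with linear growth. Finally, the function
\[
\om\longmapsto\int_0^Te^{-\kappa t}|H_t(\om)-\Gamma(H)_t(\om)|^p\,dt
\]
is bounded by a multiple of $1+|\om|^p$. It is continuous by dominated convergence, since $\om^k\to\om$ implies convergence of the integrand at every $t\ne\tau(\om)$.

Now let $Q^k\to Q$ in $\Qc$, and let $H$ be simple. By (F1),
\[
\Lc^{Q^k}(Y^H)\to\Lc^Q(Y^H)\quad\text{and}\quad\|H-\Gamma(H)\|_{Q^k}\to\|H-\Gamma(H)\|_Q .
\]
Applying \eqref{eq:residual} under $Q^k$ and under $Q$, we obtain
\[
\limsup_{k\to\infty}\Wc_p\big(\Psi(Q^k),\Psi(Q)\big)\le2C_1\|H-\Gamma(H)\|_Q\le3C_1\|H-H^Q\|_Q .
\]
By density, the right side can be made arbitrarily small.

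\medskip
\noindent\textbf{Step 3: uniqueness.}
Let $Y=(X,W,B,\mu,\tau)$ be a system with input law $Q$. We use a localization, because no moment of $X$ has been assumed. Evaluate a Borel version of $(X^{H^Q},\mu^{H^Q})$ at the input of $Y$, and call the result $(X',\mu')$. This pair is adapted. It solves \eqref{eq:sde} with the same $X_0,W,B,\tau$, as one sees by approximating $H^Q$ by simple processes. Since $\Lc(\zeta|B,\mu)=\lambda$, formula \eqref{eq:freeze} gives $\mu'=\Lc(X',W,\tau|B,\mu)$. Set
\[
\Delta_t:=\|X_{[t]}-X'_{[t]}\|^p,\qquad A_t:=\E[\Delta_t|B,\mu],
\]
where $A_t$ is computed by integrating the variables $(X,W,\tau)$ against $\mu$. The process $A$ starts at $0$, and it is finite and continuous because $\mu,\mu'\in\Pc_p(E)$. It is adapted because $\Delta_t$ is a.s.\ a function of $Y_{[t]}$. By (F2), $\Wc_p^p(\mu_{[t]},\mu'_{[t]})\le A_t$.

The stopping time $\rho:=\inf\{t:A_t\ge1\}\wedge T$ is a function of $(B,\mu)$. Hence $u(t):=\E\Delta_{t\wedge\rho}=\E A_{t\wedge\rho}\le1$, and \eqref{eq:bdg} gives
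\[
u(t)\le C\int_0^t\E[\Delta_{s\wedge\rho}+A_{s\wedge\rho}]\,ds=2C\int_0^tu(s)\,ds .
\]
By Gronwall's lemma $A_\rho=0$. So $\rho=T$ and $(X,\mu)=(X',\mu')$, and $Y$ has law $\Psi(Q)$.

Finally, choosing between two systems by an independent coin tossed at time $0$ produces a system. Therefore $\Qc$ is convex and, by uniqueness, $\Psi$ is affine.
\end{proof}

\subsection{Weak stopped rules and limits of finite populations}

Let $\Qc(\nu)$ be the set of $Q\in\Qc$ under which
\begin{enumerate}
\item[(c)] $\xi$ has law $\nu$ and is independent of $(B,\lambda)$, and for each $t$ the path $W-W_{[t]}$ is independent of $(\zeta_{[t]},B,\lambda)$.
\end{enumerate}
Taking $t=0$, we see that $\xi$, $W$ and $(B,\lambda)$ are then mutually independent. For a population with stopping times $\taub^N$, put
\[
\zeta^i:=(X^i_0,W^i,\tau^i),\qquad
\lambda^N:=\frac1N\sum_{i=1}^N\delta_{\zeta^i},\qquad
Q_N:=\frac1N\sum_{i=1}^N\Lc(\zeta^i,B,\lambda^N).
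\]

\begin{lemma}\label{lem:ident}
We have $Q_N\in\Qc$ and $\P_N=\Psi(Q_N)$. Moreover, $\Pc_W(\nu)=\Psi(\Qc(\nu))$.
\end{lemma}

\begin{proof}
Let $I$ be an independent label, uniform on $\{1,\dots,N\}$. Then $\mu^N=\Lc(X^I,W^I,\tau^I|\Fc^N_T)$. So $(X^I,W^I,B,\mu^N,\tau^I)$ is a system in the filtration $\Fc^N_t\vee\sigma(I)$, with law $\P_N$ and input law $Q_N$.

Under a weak rule the coordinates form a system, by (i), (iii) and (iv) at $t=T$. Let $G$ be bounded and $\Fc_t$-measurable, and let $G'$ be a bounded function of $W-W_{[t]}$. Using (v), (i) and (v) in turn,
\[
\E[GG'|\Gc_T]=\E[GG'|\Gc_t]=\E[G|\Gc_t]\,\E[G']=\E[G|\Gc_T]\,\E[G'] .
\]
This says that
\begin{equation}\label{eq:indep}
W-W_{[t]}\text{ is independent of }\Fc_t\vee\Gc_T\text{ for each }t .
\end{equation}
Together with (ii) and (iii), it shows that the input law satisfies (c).

Conversely, let $Q\in\Qc(\nu)$ and work under $\Psi(Q)$. Conditions (i) and (iii) hold by construction. By Step 1 above, $\Gc_T=\sigma(B,\lambda)$ and $\Fc_t\vee\Gc_T=\sigma(\zeta_{[t]},B,\lambda)$ up to null sets, so (c) gives (ii) and \eqref{eq:indep}. For $m\in\Pc_p(E)$, let $R_tm$ be the law of
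\[
\big(x_{[t]},\ w_{[t]}+W'-W'_{[t]},\ \theta\wedge t\big),
\]
where $(x,w,\theta)$ has law $m$ and $W'$ is an independent Brownian motion. It depends on $m$ only through $m_{[t]}$. By \eqref{eq:indep},
\begin{equation}\label{eq:resample}
\mu_t=\Lc(X_{[t]},W,\tau\wedge t\,|\,\Gc_T)=R_t\mu .
\end{equation}
This conditional law is therefore $\Gc_t$-measurable, which proves (iv). It also proves (v), because $\Fc_t\vee\sigma(W)=\Gc_t\vee\sigma(X_{[t]},W,\tau\wedge t)$.
\end{proof}

\begin{remark}\label{rem:na}
Under a weak rule, \eqref{eq:indep} and \eqref{eq:resample} follow from (i), (iv) and (v) alone. Thus $\Pc_W(\nu)$ and $\Pc_S(\nu)$ do not change if $a(t,x,m)$ is replaced by $a(t,x,R_tm)$. The new coefficient satisfies \eqref{eq:na}, and it satisfies Assumption \ref{ass} (with a larger $L$) because $R_t$ is $1$-Lipschitz. So Theorem \ref{thm:equiv} holds without the convention \eqref{eq:na}.
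\end{remark}

The coefficients $b,\sigma,\sigma_0$ play no further role.

\begin{lemma}\label{lem:compact}
Let $\nu^k\to\nu$ in $\Pc_p(\R^n)$. Suppose either that $Q^k\in\Qc(\nu^k)$ for all $k$, or that $Q^k=Q_{N_k}$ and $\nu^k=\nub_{N_k}$, with $N_k\to\infty$ and arbitrary stopping times. Then $\{Q^k\}$ is relatively compact in $\Pc_p(\Omh)$, and its limit points lie in $\Qc(\nu)$. The set $\Qc(\nu)$ is compact and convex.
\end{lemma}

\begin{proof}
The laws of $\xi$ converge, the law of $(W,B)$ is fixed, and $\tau$ is bounded. So the laws of $\zeta$ are tight and $|\zeta|^p$ is uniformly integrable. Choose compact sets $K_j\subset D$ such that $\sup_k\E^{Q^k}u_j(\zeta)\le4^{-j}$, where $u_j(z):=(1+|z|^p)\1_{\{z\notin K_j\}}$. By (b) and Markov's inequality, $\lambda$ lies with probability at least $1-2^{-r}$ in
\[
\{m:\langle u_j,m\rangle\le2^{-j}\text{ for all }j>r\},
\]
which is relatively compact in $\Pc_p(D)$ by (F1). Also, $|\lambda|^p=\E[|\zeta|^p\,|B,\lambda]$ is uniformly integrable. By (F1), $\{Q^k\}$ is relatively compact.

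Let $Q$ be a limit point. Condition (a) says that $(W,B)$ has the Wiener law and that $(W,B)-(W,B)_{[t]}$ is independent of $\om_{[t]}$. Condition (b) says that $\E[(\phi(\zeta)-\langle\phi,\lambda\rangle)\psi(B,\lambda)]=0$ for all bounded continuous $\phi,\psi$. Both pass to weak limits, so $Q\in\Qc$.

On $\Qc$ we have $\langle\chi,\lambda\rangle=\E[\chi(\zeta)|B,\lambda]$. Hence (c) holds if and only if
\begin{equation}\label{eq:test}
\E^Q\big[\langle\chi,\lambda\rangle^2\big]=0
\end{equation}
for all functions of $z=(x,w,\theta)$ of the two forms
\[
\chi_1(z)=\phi(x)-\langle\phi,\nu\rangle,\qquad
\chi_2(z)=\phi(z_{[t]})\,\psi(w-w_{[t]}),
\]
where $\phi,\psi$ are bounded and continuous and $\E\psi(W-W_{[t]})=0$. The left side of \eqref{eq:test} is affine and continuous in $Q$. So $\Qc(\nu)$ is convex, and it remains to show that this left side tends to $0$ along $(Q^k)$.

In the first case it equals $\langle\phi,\nu^k-\nu\rangle^2$ for $\chi_1$, and $0$ for $\chi_2$. In the second case the variables $\chi_1(\zeta^i)$ are independent. The variables $\chi_2(\zeta^i)$ are orthogonal, since they are independent and centered given $\Fc^N_t$. Therefore
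\[
\E\big[\langle\chi_1,\lambda^N\rangle^2\big]\le\langle\phi,\nub_N-\nu\rangle^2+\frac{\|\phi\|_\infty^2}N,\qquad
\E\big[\langle\chi_2,\lambda^N\rangle^2\big]\le\frac{\|\chi_2\|_\infty^2}N .
\]
In both cases $Q\in\Qc(\nu)$. The first case with $\nu^k=\nu$ shows that $\Qc(\nu)$ is compact.
\end{proof}

\subsection{Approximation by strong rules and by finite populations}

Fix an integer $k\ge1$, and put $h:=T/k$ and $t_j:=jh$. We begin with a well-known sampling lemma. Its random variables take values in any of the spaces on which $y\mapsto y_{[t]}$ has been defined.

\begin{lemma}\label{lem:sample}
Suppose that $Y_{[t_j]}$ and $\eta$ are conditionally independent given $\eta_{[t_j]}$, for $j=1,\dots,k$. Then there is a Borel map $G$ with the following property. If $U$ is uniform and independent of $\eta$, then $(\eta,G(\eta,U))$ has the law of $(\eta,Y)$, and $G(\eta,U)_{[t_j]}$ is a.s.\ a Borel function of $(\eta_{[t_j]},U)$ for $j=1,\dots,k$.
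\end{lemma}

\begin{proof}
Write $Y_j:=Y_{[t_j]}$. Since $Y_1,\dots,Y_{j-1}$ are functions of $Y_j$, the hypothesis gives
\[
\Lc(Y_j\,|\,\eta,Y_1,\dots,Y_{j-1})=\Lc(Y_j\,|\,\eta_{[t_j]},Y_1,\dots,Y_{j-1}).
\]
Split $U$ into $k$ independent uniform variables. By (F3), use the $j$-th one to sample $\widetilde Y_j$ from the kernel on the right, evaluated at $(\eta_{[t_j]},\widetilde Y_1,\dots,\widetilde Y_{j-1})$. By induction, $(\eta,\widetilde Y_1,\dots,\widetilde Y_k)$ has the law of $(\eta,Y_1,\dots,Y_k)$. In particular $(\widetilde Y_k)_{[t_j]}=\widetilde Y_j$ a.s., and we take $G(\eta,U):=\widetilde Y_k$.
\end{proof}

Let $\xi',W',B',\gamma'$ be independent, where $\xi'$ has law $\nu'\in\Pc_p(\R^n)$, $W'$ and $B'$ are Brownian motions of dimensions $d$ and $\ell$, and $\gamma'$ is uniform. The variable $\gamma'$ is needed only when $\ell=0$. Let $\varphi$ be a Borel map such that $\tau':=\varphi(\xi',W',B',\gamma')$ is a $[0,T]$-valued stopping time of the filtration $\sigma(\xi',\gamma',W'_{[t]},B'_{[t]})$. We say that $\varphi$ \emph{generates} the law
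\[
Q':=\Lc(\zeta',B',\lambda'),\qquad\text{where}\quad\zeta':=(\xi',W',\tau'),\quad\lambda':=\Lc(\zeta'|B',\gamma').
\]
Since $\lambda'_{[t]}$ is a.s.\ a function of $(B'_{[t]},\gamma')$, conditions (a)--(c) hold, that is, $Q'\in\Qc(\nu')$. If $\varphi$ does not depend on $\gamma'$, then $\Psi(Q')\in\Pc_S(\nu')$ by Lemma \ref{lem:ident}.

\begin{proposition}\label{prop:strong}
Let $Q\in\Qc(\nu)$ and $\nu'\in\Pc_p(\R^n)$. There is a map $\varphi$ with values in $\{t_1,\dots,t_k\}$ that generates a law $Q'\in\Qc(\nu')$ with
\[
\Wc_p(Q,Q')\le2\,\Wc_p(\nu,\nu')+Ck^{-1/2},
\]
where $C$ depends only on $p,T,d,\ell$. If $\ell\ge1$, then $\varphi$ does not depend on $\gamma'$.
\end{proposition}

\begin{proof}
We build from $(\xi',W',B',\gamma')$ a random input with law exactly $Q$, and then round its time up to the grid.

\medskip
\noindent\textbf{Step 1: randomness from the first interval.}
The first coordinate of $W'_{h/2}-\frac12W'_h$ is a nondegenerate Gaussian variable, independent of $(W'_t)_{t\ge h}$. By (F3), we can construct from it a $d$-dimensional Brownian bridge $\beta$ on $[0,h]$ and two uniform variables $U,U_0$, all three independent. Set
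\[
W_t:=\beta_t+\frac th\,W'_h\quad(t\le h),\qquad W_t:=W'_t\quad(t\ge h).
\]
Then $W$ is a Brownian motion independent of $(U,U_0)$, and $(W_{[t]},U,U_0)$ is a function of $W'_{[t]}$ for $t\ge h$. Since $\|W-W'\|\le\|W_{[h]}\|+\|W'_{[h]}\|$, we have $\E\|W-W'\|^p\le Ch^{p/2}$.

If $\ell\ge1$, construct from $B'$ in the same way a Brownian motion $B$ and a uniform variable $\gamma$ independent of $B$. If $\ell=0$, let $\gamma:=\gamma'$. Finally, by (F3), choose a function $\xi$ of $(\xi',U_0)$ such that $(\xi,\xi')$ is an optimal coupling of $\nu$ and $\nu'$. The variables $\xi,W,U,B,\gamma$ are independent.

\medskip
\noindent\textbf{Step 2: a copy of $Q$.}
Under $Q$, condition (a) shows that $\lambda_{[t]}$ and $B$ are conditionally independent given $B_{[t]}$. Also, under $Q$,
\[
\Lc(\tau\wedge t\,|\,\xi,W,B,\lambda)=\Lc(\tau\wedge t\,|\,\xi,W_{[t]},B,\lambda)=\Lc(\tau\wedge t\,|\,\xi,W_{[t]},B_{[t]},\lambda_{[t]}).
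\]
The first equality follows from (c). The second holds because $\Lc(\zeta_{[t]}|B,\lambda)=\lambda_{[t]}$ by (b), so that $\zeta_{[t]}$ and $(B,\lambda)$ are conditionally independent given $(B_{[t]},\lambda_{[t]})$. Thus Lemma \ref{lem:sample} applies with $\eta=B$, $Y=\lambda$, and with $\eta=(\xi,W,B,\lambda)$, $Y=\tau$. Call the resulting maps $G_1$ and $G_2$. With the variables of Step 1, define
\[
\lambda:=G_1(B,\gamma),\qquad\tau:=G_2\big((\xi,W,B,\lambda),U\big),\qquad\zeta:=(\xi,W,\tau).
\]
Since $\xi$, $W$ and $(B,\lambda)$ are independent both here and under $Q$, the triple $(\zeta,B,\lambda)$ has law $Q$.

The triple $(\xi,W,U)$ is independent of $(B',\gamma')$, while $(B,\lambda)$ is a function of $(B',\gamma')$. So $\Lc(\zeta|B',\gamma')$ is a function of $(B,\lambda)$, and (b) gives
\begin{equation}\label{eq:copy}
\Lc(\zeta|B',\gamma')=\Lc(\zeta|B,\lambda)=\lambda .
\end{equation}

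\noindent\textbf{Step 3: rounding.}
Let $\tau'$ be the first grid point strictly after $\tau$, with $\tau':=T$ if $\tau=T$. For $1\le j<k$ we have $\{\tau'\le t_j\}=\{\tau\wedge t_j<t_j\}$. By Lemma \ref{lem:sample} and Step 1, this event is a.s.\ determined by $(\xi',\gamma',W'_{[t_j]},B'_{[t_j]})$. Hence $\tau'=\varphi(\xi',W',B',\gamma')$ is a stopping time, and $\gamma'$ has not been used if $\ell\ge1$. By \eqref{eq:copy} and (F2),
\[
\big\|\Wc_p(\lambda,\lambda')\big\|_{L^p}\le\big\|\mathrm{dist}(\zeta,\zeta')\big\|_{L^p}\le\Wc_p(\nu,\nu')+C\sqrt h+h .
\]
As $\E\|B-B'\|^p\le Ch^{p/2}$, the coupling of $(\zeta,B,\lambda)$ with $(\zeta',B',\lambda')$ gives the stated bound.
\end{proof}

\begin{proposition}\label{prop:particles}
Suppose that $\nub_N\to\nu$ in $\Wc_p$ along a subsequence, and let $Q\in\Qc(\nu)$. Then there are $\taub^N\in(\Tc^N)^N$ such that $Q_N\to Q$ along that subsequence.
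\end{proposition}

\begin{proof}
Proposition \ref{prop:strong}, with $k=N$ and $\nu'=\nub_N$, gives maps $\varphi_N$ that generate laws $Q'_N\to Q$. Let $\gamma'$ be a uniform variable that is a function of $W^1_{T/N}$, and set
\[
\tau^1:=T,\qquad\tau^i:=\varphi_N(X^i_0,W^i,B,\gamma')\quad(2\le i\le N).
\]
These times belong to $\Tc^N$. Indeed $\varphi_N\ge T/N$, and since $\nu_i\le N\nub_N$, the null sets in the stopping time property of $\varphi_N$ remain null for each particle $i\ge2$.

Let $\Lambda^i$ be the image of the product of $\nu_i$ and the Wiener measure under the random map $(x,w)\mapsto(x,w,\varphi_N(x,w,B,\gamma'))$, and let $\bar\Lambda^N:=\frac1N\sum_{i=1}^N\Lambda^i$. By linearity in the initial law, $(B,\bar\Lambda^N)$ is distributed as $(B,\lambda)$ under $Q'_N$. Given $(B,\gamma')$, the variables $\zeta^2,\dots,\zeta^N$ are independent, with laws $\Lambda^2,\dots,\Lambda^N$. Bounding the first particle separately and the others by their conditional variance, we get for every bounded continuous $\phi$
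\[
\E\big|\langle\phi,\lambda^N\rangle-\langle\phi,\bar\Lambda^N\rangle\big|\le\|\phi\|_\infty\Big(\frac2N+\frac1{\sqrt N}\Big).
\]
By Lemma \ref{lem:compact}, the $Q_N$ are relatively compact along the subsequence, with limit points in $\Qc$. By the last bound, each vector $(B,\langle\phi_1,\lambda\rangle,\dots,\langle\phi_r,\lambda\rangle)$ has the same law under such a limit point as under $Q$. The same is then true of $(B,\lambda)$. By (b), an element of $\Qc$ is determined by the law of $(B,\lambda)$, so the limit point is $Q$.
\end{proof}

\subsection{Proofs of the main theorems}

The random reward in \eqref{eq:reward} is a bounded function on $\Om$, and it is lower semicontinuous by Fatou's lemma. Hence $J$ is affine and lower semicontinuous. Under the hypotheses of Theorem \ref{thm:main} the same holds for $-J$, so $J$ is continuous.

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
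By Proposition \ref{prop:cont} and Lemmas \ref{lem:ident} and \ref{lem:compact}, $\Pc_W(\nu)$ is the image of the compact convex set $\Qc(\nu)$ under a continuous affine map. It is therefore compact and convex. By Proposition \ref{prop:strong} with $\nu'=\nu$, the laws $\Psi(Q')$, with $Q'$ generated by a finite-valued $\varphi$ as in that proposition, are dense in $\Pc_W(\nu)$. If $\ell\ge1$, they are strong rules.

Let $\ell=0$. By Fubini's theorem, for almost every $v\in[0,1]$ the map obtained by fixing $\gamma'=v$ in $\varphi$ generates a law $Q'_v$. We have $\Psi(Q'_v)\in\Pc_S(\nu)$ and $Q'=\int_0^1Q'_v\,dv$. For independent uniform variables $v_1,v_2,\dots$, the law of large numbers shows that $\frac1M\sum_{i\le M}Q'_{v_i}\to Q'$ weakly, almost surely. The convergence holds in $\Wc_p$ because these averages lie in the compact set $\Qc(\nu)$. So $\Psi(Q')$ belongs to the closed convex hull of $\Pc_S(\nu)$.

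For any $\ell$, the set $\{J\le V_S(\nu)\}$ is closed and convex and contains $\Pc_S(\nu)$. It thus contains $\Pc_W(\nu)$, and $V_W(\nu)=V_S(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider any subsequence along which $\nub_N$ converges in $\Wc_p$, say to $\nu$. Let $\Ac_N$ denote either the set of all laws $\P_N$, as $\taub^N$ varies, or the set $\Pc_W(\nub_N)$. For both choices, the following holds along the subsequence.
\begin{enumerate}[(A)]
\item Every sequence with $N$-th term in $\Ac_N$ is relatively compact, and its limit points lie in $\Pc_W(\nu)$.
\item Every element of $\Pc_W(\nu)$ is the limit of such a sequence.
\end{enumerate}
Indeed, for the input laws, (A) is Lemma \ref{lem:compact}, and (B) is Proposition \ref{prop:particles} or Proposition \ref{prop:strong}. By Lemma \ref{lem:ident}, the continuous map $\Psi$ carries these statements to (A) and (B). Since $J$ is continuous, (A) gives $\limsup_N\sup_{\Ac_N}J\le V_W(\nu)$, and (B) gives $\liminf_N\sup_{\Ac_N}J\ge V_W(\nu)$. With Theorem \ref{thm:equiv}, we conclude that along the subsequence
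\begin{equation}\label{eq:values}
\lim_NV^N_S(\nu_1,\dots,\nu_N)=\lim_NV_S(\nub_N)=V_W(\nu)=V_S(\nu).
\end{equation}

\noindent\textbf{Proof of (i).}
Every subsequence has a further subsequence along which $\nub_N$ converges, so $\{\P_N\}$ is relatively compact by (A). If $\P_{N_m}\to\P$, then $\nub_{N_m}\to\nu:=\Lc^\P(X_0)$, and $\P\in\Pc_W(\nu)$ by (A). Asymptotic optimality and \eqref{eq:values} give $J(\P)=\lim_mJ(\P_{N_m})=V_W(\nu)$.

\medskip
\noindent\textbf{Proof of (ii).}
The values converge by \eqref{eq:values}. Given $\P^*\in\Pc^*_W(\nu)$, (B) provides $\taub^N$ with $\P_N\to\P^*$. Then $J_N(\taub^N)\to J(\P^*)=V_W(\nu)$, so the positive numbers $\eps_N:=V^N_S(\nu_1,\dots,\nu_N)-J_N(\taub^N)+1/N$ tend to $0$.

\medskip
\noindent\textbf{Proof of (iii).}
By \eqref{eq:values}, every subsequence has a further subsequence along which the difference tends to $0$.
\end{proof}

\end{document}
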